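\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\title{Halving Balls with Optimally Few Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoffmann, Kusters and Miltzow asked whether any $n$ disjoint unit balls in $\R^d$ can be halved by a hyperplane that intersects $O(n^{(d-1)/d})$ of them. We settle this question in every dimension.

For $d\ge3$ the answer is yes, and we construct such a hyperplane in deterministic linear time. For $d=2$ the answer is no: there are $n$ disjoint unit disks for which every halving line intersects $\Omega(\sqrt{n\log n})$ disks. This matches the upper bound of Alon, Katchalski and Pulleyblank. We also find the optimal trade-off between balance and intersections in the plane. Finally, we construct in deterministic linear time a halving line that intersects $\sqrt n\log^{O(1)}n$ disks, where the previous bound was $O(n^{5/6+\eps})$.
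\end{abstract}

\section{Introduction}

Consider $n$ pairwise disjoint unit balls in $\R^d$, and denote the set of their centers by $P$. Following Hoffmann, Kusters and Miltzow~\cite{HKM}, we call a hyperplane an \emph{$m$-separator} if both of its closed halfspaces contain at least $m$ points of $P$. It is \emph{halving} if it is an $n/2$-separator. We look for halving hyperplanes that intersect few balls.

In the plane, Alon, Katchalski and Pulleyblank~\cite{AKP} showed that $O(\sqrt{n\log n})$ intersections suffice. Hoffmann et al.\ gave a deterministic linear-time algorithm that achieves $O(n^{5/6+\eps})$. In $\R^d$ they achieved $O(n^{(d-1)/d})$ intersections, but only for $\alpha n$-separators with fixed $\alpha<1/2$. They noted that $\Omega(n^{(d-1)/d})$ intersections can be necessary, and asked whether this order can always be attained by a halving hyperplane. They also left open whether $o(n^{3/4})$ is possible in $\R^3$ and whether $o(\sqrt{n\log n})$ is possible in $\R^2$. Our first two theorems answer all three questions.

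\begin{theorem}\label{thm:high}
Let $d\ge3$ be fixed. Given $n$ pairwise disjoint unit balls in $\R^d$, one can construct in deterministic $O(n)$ time a halving hyperplane that intersects $O(n^{(d-1)/d})$ of them.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following holds for all sufficiently large $n$ and all $0\le b\le cn$. There are $n$ pairwise disjoint unit disks in $\R^2$ such that every $(n/2-b)$-separator intersects at least
\[
c\sqrt{n\log\frac{n}{b+1}}
\]
of them. This bound is tight up to a constant factor. In particular, every halving line may intersect $\Omega(\sqrt{n\log n})$ disks.
\end{theorem}

\begin{theorem}\label{thm:plane}
Given $n$ pairwise disjoint unit disks in $\R^2$, one can deterministically construct
\begin{enumerate}
\item[(a)] in $O(n)$ time a halving line that intersects $\sqrt n\log^{O(1)}n$ disks, and
\item[(b)] in $n\log^{O(1)}n$ time a halving line that intersects $O(\sqrt{n\log n})$ disks.
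\end{enumerate}
\end{theorem}

\noindent The algorithms run on a real RAM and do not use the floor function.

\paragraph{Related work.}
Alon et al.~\cite{AKP} find a direction in which \emph{every} line intersects $O(\sqrt{n\log n})$ disks, and they show that this statement is tight. Their lower bound gives some line with many intersections in each direction, but that line need not be halving. The distinction matters: L\"offler and Mulzer~\cite{LM} and Carmi et al.~\cite{Carmi} obtain $O(\sqrt n)$ intersections with $n/10$ and $n/3$ centers on each side, respectively. L\"offler and Mulzer also turned the upper bound of~\cite{AKP} into a randomized algorithm with linear expected running time.

The existence statement in Theorem~\ref{thm:high} is essentially a discrete form of the Radon transform estimates of Oberlin and Stein~\cite{OS}, and our Lemma~\ref{lem:energy} is the usual Plancherel argument from that area (see also Falconer~\cite{Fal}). The main work in Theorem~\ref{thm:high} is the algorithm. Like the planar algorithm in~\cite{HKM}, it uses prune and search in the manner of Lo, Matou\v sek and Steiger~\cite{LMS}.

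Our lower bound starts from Keich's version~\cite{Keich} of the Besicovitch--Perron construction, together with the P\'al joins of the needle problem. The step that makes its lines halving is inspired by the point sets with many halving edges of T\'oth~\cite{Toth} and Nivasch~\cite{Niv}, in which points inserted at midpoints are reused many times.

\paragraph{Organization.}
We prove Theorem~\ref{thm:high} in Section~\ref{sec:high}. Section~\ref{sec:plane} reuses the pruning step to prove Theorem~\ref{thm:plane}, and it contains the upper bound in Theorem~\ref{thm:lower}. The lower bound is proved in Section~\ref{sec:lower}, which can be read independently. Throughout, $n$ is sufficiently large.

\section{Halving balls in $\R^d$}\label{sec:high}

For a point $p=(p',p_d)\in\R^d$ and a \emph{slope} $a\in\R^{d-1}$, the \emph{height} of $p$ is $p(a)=p_d-a\cdot p'$. Let $H(a,t)$ be the hyperplane of all points of height $t$. We only use slopes in the simplex $U=\{a: a_i\ge0,\ \sum a_i\le1\}$. Then a unit ball centered at $p$ can meet $H(a,t)$ only if $|p(a)-t|<2$.

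Let $t_1(a)\le\dots\le t_n(a)$ be the heights of the points of $P$, and put $\lambda=\lceil n/2\rceil$. The hyperplane $H(a,t_\lambda(a))$ is halving, and linear-time selection finds it once $a$ is known. So we need a slope for which few heights are within distance $2$ of the median $t_\lambda(a)$.

A hyperplane \emph{crosses} a point set unless the set lies in the hyperplane or in one of its open halfspaces. We use two standard deterministic tools.

\begin{description}
\item[Partitions \cite{Mat}.] Fix $\delta>0$. Given $m$ points in $\R^d$ and $2\le r\le m^{1-\delta}$, one can split the points in $O(m\log r)$ time into classes of size $\Theta(m/r)$, such that every hyperplane crosses $O(r^{1-1/d})$ classes.
\item[Cuttings \cite{Cha}.] Given $m$ hyperplanes and a simplex in $\R^d$, one can subdivide the simplex in $O(mr^d)$ time into $O(r^d)$ simplices, such that the interior of each meets at most $m/r$ of the hyperplanes.
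\end{description}

\paragraph{Overview of the algorithm.}
We repeatedly shrink a simplex of slopes and discard points that are far from the median. There are $\Theta(\log n)$ steps, so we cannot afford to lose a constant factor in each of them. To choose the next simplex without loss, we look ahead.

The number of heights near the median is bounded by a sum of error terms, one for each dyadic scale. For $d\ge3$ these terms decay geometrically on average. Between two pruning steps we inspect a large constant number of further scales. The scales not yet inspected then contribute too little to spoil even a small simplex, and the method of conditional expectations applies.

\paragraph{How to prune.}
This part is valid for all $d\ge2$. Put $w_q=\lfloor n/(10\cdot4^q)\rfloor$. A \emph{state of depth $q$} consists of a simplex $R\subseteq U$ and a partition $P=P^-\cup A\cup P^+$ with $|A|\le n/4^q$, such that for all $a$ in the interior of $R$,
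\[
p(a)<t_{\lambda-w_q}(a)\quad(p\in P^-),\qquad
p(a)>t_{\lambda+w_q}(a)\quad(p\in P^+).
\]
We store $R$, $A$ and $|P^-|$ only. Initially $q=0$, $R=U$ and $A=P$. For $a$ in the interior of $R$ and $|k-\lambda|\le w_q$, the number $t_k(a)$ is the $(k-|P^-|)$-th smallest height in $A$. This implies:
\begin{equation}\label{eq:window}
\parbox{0.85\textwidth}{If an interval around $t_\lambda(a)$ contains the heights of at most $w_q$ points of $A$, then it contains the height of no point of $P\setminus A$.}
\end{equation}

\begin{lemma}\label{lem:prune}
There is a constant $\kappa\ge4$ with the following property. Given a state of depth $q$ with $4^q\le\sqrt n$, one can compute in $O(n/4^q)$ time a subdivision of $R$ into at most $\kappa$ simplices, and a state of depth $q+1$ for each of them.
\end{lemma}

\begin{proof}
Put $m=n/4^q$, $w=w_{q+1}$, $\lambda'=\lambda-|P^-|$ and $\eps=1/(20(d+2))$. We may assume $|A|>m/4$. Partition $A$ into $O(1)$ classes of size at most $\eps m$, such that the classes crossed by any hyperplane have total size at most $\eps m$. Pick a representative from each class. Subdivide $R$ into $O(1)$ simplices such that the heights of the representatives have a fixed strict order in the interior of each.

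Consider one such simplex $R'$, and number the classes $C_1,C_2,\dots$ in this order. Let $i$ be the largest index with $|C_1|+\dots+|C_i|+\eps m<\lambda'-w$, and let $u$ represent $C_i$. For $a$ in the interior of $R'$, every later class that is not crossed by $H(a,u(a))$ lies strictly above this hyperplane. So fewer than $\lambda'-w$ points of $A$ have height at most $u(a)$, and hence $u(a)<t_{\lambda-w}(a)$.

Move to $P^-$ every class $C_j$ with $j\le i$ that is crossed by none of the $d$ hyperplanes $H(v,u(v))$, where $v$ is a vertex of $R'$. A moved point $p$ satisfies $p(v)\le u(v)$ at all vertices, and thus $p(a)\le u(a)$ throughout $R'$. We move at least $\lambda'-w-(d+2)\eps m$ points. If no index $i$ exists, we move nothing, and this bound holds trivially. Proceed symmetrically for $P^+$. At most $2w+2(d+2)\eps m\le m/4$ points remain.
\end{proof}

\paragraph{How to recognize a good slope.}
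From now on $d\ge3$. Let $h_0$ be the power of two in $[n^{1/d},2n^{1/d})$, put $h_i=2^{-i}h_0$, and let $I$ be the index with $h_I=4$. Our target is $O(J)$ intersections, where $J=n/h_0$.

Write $\Delta_hf(t)=f(t+h)-f(t)$. For $A\subseteq P$ let $F_A(a,t)$ be the number of $p\in A$ with $p(a)\le t$. Taking differences in $t$, define
\[
g_{A,h}(a,t)=\frac1h\Delta_h^dF_A(a,t)=\frac1h\sum_{p\in A}\psi\Big(\frac{t-p(a)}h\Big),
\qquad \psi=\Delta_1^d\mathbf 1_{[0,\infty)} .
\]
Here $\psi$ is a step function supported on $[-d,0]$ whose jumps are at integers. For a fixed slope $a$ let
\[
\gamma_i=\sup\Big\{\frac1{h_i}\int_t^{t+h_i}|g_{P,h_i}(a,s)|\,ds\ :\ |t-t_\lambda(a)|\le(d+1)^2h_i\Big\}.
\]
Only points with height within $(d+2)^2h_i$ of the median contribute to $\gamma_i$. The next lemma is a local form of Marchaud's classical inequality for finite differences.

\begin{lemma}\label{lem:diff}
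For every $j$, the number of points of $P$ with height within $h_j/2$ of $t_\lambda(a)$ is $O\big(h_j(J+\gamma_0+\dots+\gamma_j)\big)$.
\end{lemma}

\begin{proof}
Let $G(t)=\sum_{p\in P}\max(0,t-p(a))$, and for $2\le k\le d+1$ put
\[
e_k(i)=h_i^{-2}\sup\{|\Delta_{h_i}^kG(t)|:|t-t_\lambda(a)|\le k^2h_i\}.
\]
We have $\Delta_h^2G(t)=\sum_p\max(0,h-|t+h-p(a)|)$. Hence $e_k(0)=O(J)$, and the number to be bounded is at most $2h_je_2(j)$. Since $G$ is an antiderivative of $F_P(a,\cdot)$, we also have $e_{d+1}(i)\le\gamma_i$.

Let $E$ be the shift by $h$. Then $\Delta_{2h}^k=(E+1)^k\Delta_h^k$, and $(E+1)^k-2^k=\pi(E)\Delta_h$ for a polynomial $\pi$ of degree $k-1$. So $2^k\Delta_h^k=\Delta_{2h}^k-\pi(E)\Delta_h^{k+1}$, which gives
\[
e_k(i)\le2^{2-k}e_k(i-1)+O(e_{k+1}(i))\qquad(2\le k\le d,\ i\ge1).
\]
For $k\ge3$, summation yields $\sum_{i\le j}e_k(i)=O(J+\sum_{i\le j}e_{k+1}(i))$. For $k=2$ we get $e_2(j)=O(J+\sum_{i\le j}e_3(i))$. The lemma follows by combining these bounds.
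\end{proof}

The disjointness of the balls enters through the following estimate.

\begin{lemma}\label{lem:energy}
For $A\subseteq P$ and $h\ge1$ we have $\int_U\int_\R g_{A,h}(a,t)^2\,dt\,da=O(nh^{d-1})$.
\end{lemma}

\begin{proof}
Let $S(\xi)=\sum_{p\in A}e^{-2\pi i\xi\cdot p}$. We first note that the integral of $|S|^2$ over any unit cube is $O(n)$. Let $\xi_0$ be the center of the cube, and let $B$ be the ball of radius $1/(10d)$ about the origin. The function $\sum_pe^{-2\pi i\xi_0\cdot p}\mathbf 1_{p+B}$ has squared $L^2$-norm $O(n)$, because its terms have disjoint supports. Its Fourier transform is $S(\xi_0+\xi)\widehat{\mathbf 1_B}(\xi)$, and $|\widehat{\mathbf 1_B}|=\Omega(1)$ on the unit cube about the origin. So the claim follows from Plancherel's theorem.

Next, $|\hat\psi(\tau)|=|e^{2\pi i\tau}-1|^d/|2\pi\tau|$, so $|\hat\psi(\tau)|^2=O(\min(|\tau|^{d-1},\tau^{-2}))$. Apply Plancherel's theorem in $t$ and substitute $\xi=(-\tau a,\tau)$. This bounds the integral in the lemma by
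\[
\int_{|\xi_1|,\dots,|\xi_{d-1}|\le|\xi_d|}|\hat\psi(h\xi_d)|^2\,|\xi_d|^{1-d}\,|S(\xi)|^2\,d\xi .
\]
The part with $|\xi_d|\le1$ contributes $O(nh^{d-1})$. For an integer $k\ge1$, the part with $k\le|\xi_d|\le k+1$ is covered by $O(k^{d-1})$ unit cubes and contributes $O(n/k^2)$.
\end{proof}

We also need to approximate $g_{A,h}$ for all slopes at once. We prove the following lemma after the analysis of the algorithm.

\begin{lemma}\label{lem:approx}
Fix $\eps>0$. Given $A$ with $|A|\le m$, $h>0$ and $\rho\ge1$, one can compute in $O((m+\rho^d)\rho^\eps)$ time a function $\tilde g$ on $U\times\R$ with the following properties. It is constant on each of $O(\rho^d)$ disjoint open simplices and zero elsewhere. Outside the boundaries of these simplices, $|\tilde g-g_{A,h}|\le m/(\rho h)$.
\end{lemma}

\paragraph{The algorithm.}
Fix an integer $\nu\ge2\log_2(2\kappa)$, and let $i_0$ be a constant to be chosen later. Put
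\[
\eta_i=2^{-\lfloor i/\nu\rfloor},\qquad q_i=\lfloor\max(0,i-i_0)/\nu\rfloor .
\]
Round $i=0,\dots,I$ starts with a state of depth $q_i$, with simplex $R_i$ and point set $A_i$. Using Lemma~\ref{lem:approx}, we compute a function $\tilde g_i$ that approximates $g_i:=g_{A_i,h_i}$ within $\eta_iJ$. It defines
\[
Z_i(a)=\frac1{h_i}\int_\R\max\big(0,|\tilde g_i(a,t)|-2\eta_iJ\big)\,dt .
\]
The integrand is at most $g_i^2/(\eta_iJ)$. By Lemma~\ref{lem:energy} and $d\ge3$, there is a constant $C_0=C_0(d)$ such that
\[
\int_UZ_i=O\Big(\frac{nh_i^{d-2}}{\eta_iJ}\Big),\qquad\text{and so}\qquad
\int_UZ_i\le y_i:=C_0J2^{-i}/\eta_i .
\]
Put $Y_i=\sum_{j=i}^I\kappa^{q_j-q_i}y_j$. The choice of $\nu$ gives $Y_0\le C_0J\sum_j2^{-j/2}\le4C_0J$. We maintain the invariant
\begin{equation}\label{eq:inv}
Y_i+\int_{R_i}(Z_0+\dots+Z_{i-1})\le Y_0\,\frac{\vol R_i}{\vol U}.
\end{equation}
It holds for $i=0$. Including $Z_i$ in the integral and replacing $Y_i$ by $Y_i-y_i$ preserves the inequality. If $q_{i+1}=q_i$, then $Y_i-y_i=Y_{i+1}$, and we keep the state. Otherwise $Y_i-y_i=\kappa Y_{i+1}$, and we apply Lemma~\ref{lem:prune}. At least one of the at most $\kappa$ resulting simplices then satisfies~\eqref{eq:inv} for $i+1$, and we continue with it.

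After the last round, the average of $Z=Z_0+\dots+Z_I$ over $R_I$ is $O(J)$. Let $N$ be the total number of simplices that define the functions $\tilde g_i$. Project their $(d-2)$-faces to the slope space, and cover the projections by $O(N)$ hyperplanes of that space. Then $Z$ is affine on every cell of their arrangement.

Subdivide the current simplex of slopes by a cutting with $r=2$, and continue with a piece on which the average of $Z$ is smallest. After $O(\log N)$ repetitions, none of the hyperplanes meets the interior of the piece. We output its centroid $a$. It satisfies $Z(a)=O(J)$, and the line $\{a\}\times\R$ meets the boundaries of the $N$ simplices in only finitely many points.

\paragraph{Analysis of the algorithm.}
For the output slope $a$ and every $t$ we have
\begin{equation}\label{eq:local}
\frac1{h_i}\int_t^{t+h_i}|g_i(a,s)|\,ds\le3\eta_iJ+Z_i(a).
\end{equation}
The right-hand sides sum to $O(J)$, with a constant that does not depend on $i_0$. We show by induction that $\gamma_i\le3\eta_iJ+Z_i(a)$. Once this is known for all $i\le j$, Lemma~\ref{lem:diff} gives
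\begin{equation}\label{eq:count}
\#\{p\in P:|p(a)-t_\lambda(a)|\le h_j/2\}\le C_1Jh_j=C_1n2^{-j},
\end{equation}
where $C_1\ge1$ is again independent of $i_0$. Choose an integer $s$ with $2^{s-1}\ge(d+2)^2$, and then $i_0$ with $2^{i_0}\ge10C_12^s$.

If $q_i=0$, then $A_i=P$, and the claim for $i$ follows from~\eqref{eq:local}. Otherwise $i\ge i_0\ge s$ and $4^{q_i}\le2^{i-i_0}$. By~\eqref{eq:count} with $j=i-s$, at most $C_1n2^{s-i}\le n/(10\cdot4^{q_i})$ heights are within $(d+2)^2h_i$ of the median. By~\eqref{eq:window}, they all belong to points of $A_i$. So we may replace $P$ by $A_i$ in the definition of $\gamma_i$, and~\eqref{eq:local} completes the induction. Now~\eqref{eq:count} with $j=I$ shows that $H(a,t_\lambda(a))$ intersects $O(J)$ balls.

For the running time, round $i$ applies Lemma~\ref{lem:approx} with $\eps=1/\nu$ and
\[
m_i=n/4^{q_i}=O(n4^{-i/\nu}),\qquad \rho_i=\frac{m_i}{\eta_iJh_i}=O(2^{i-i/\nu}).
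\]
Since $2^{di}\le n$, we have $\rho_i^d=O(n4^{-i/\nu})$. So this application and the pruning step take $O(n2^{-i/\nu})$ time, which sums to $O(n)$. Furthermore, $N=O(\sum_i\rho_i^d)=O(n^{1-1/\nu})$. Integrating the functions $Z_i$ over a simplex takes $O(N)$ time, and we do so $O(\log n)$ times. This proves Theorem~\ref{thm:high}.

\paragraph{Proof of Lemma~\ref{lem:approx}.}
It suffices to approximate $hg_{A,h}$ within $O(m/\rho)$, since we may enlarge $\rho$ by a constant factor. Fix an integer $k\ge(d+2)/\eps$. For the same reason we may assume $\rho=r^k$ with an integer $r\ge2$.

We build a hierarchy of simplices with levels $0,\dots,k$. Level $0$ is a triangulation of constant size of a prism $U\times[-X,X]$ outside of which $g_{A,h}$ vanishes. A simplex $\sigma$ at level $l$ carries a number $c_\sigma$ and a list of points $p$ with weights $\omega_p>0$, such that
\begin{enumerate}
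\item[(i)] $c_\sigma+\sum_p\omega_p\psi((t-p(a))/h)$ is within $O(m/\rho)$ of $hg_{A,h}(a,t)$ in the interior of $\sigma$;
\item[(ii)] the weights in the list agree up to a constant factor, and their sum is $O(m/r^l)$.
\end{enumerate}
The constants may grow from level to level, as $k$ is fixed. At level $0$ we take $c_\sigma=0$ and the list $A$ with unit weights.

To process a simplex at level $l<k$, put $u=\rho/r^l$. If its list has more than $u^dr\ge u^{d+1/k}$ points, partition it into $\Theta(u^d)$ classes. Replace each class by one of its points, which receives the weight of the whole class. At any $(a,t)$, the sum in (i) changes only through classes crossed by one of the hyperplanes $H(a,t+jh)$, $0\le j\le d$. These classes carry an $O(1/u)$ fraction of the weight, so the change is $O(m/\rho)$.

Now subdivide $\sigma$ by a cutting with parameter $r$ for the hyperplanes $\{(a,t):t=p(a)-jh\}$, where $p$ is in the list and $0\le j\le d$. Each piece keeps the points for which one of these hyperplanes meets its interior. This is an $O(1/r)$ fraction of the list. The terms of all other points are constant in the interior of the piece, and we add them to $c_\sigma$. At level $k$ the lists have weight $O(m/\rho)$, so we discard them and set $\tilde g=c_\sigma/h$.

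Level $l$ has $O(r^{ld})$ simplices, and their shortened lists have total length $O(\rho^dr)$. So the running time is $O((m+\rho^dr^{d+1})\log\rho)=O((m+\rho^d)\rho^\eps)$. \qed

\section{Deterministic algorithms in the plane}\label{sec:plane}

For $d=2$ the fine scales no longer decay. Instead, we prune until polylogarithmic time per point is affordable, and then test a set of equally spaced slopes. The counting argument is that of Alon et al.~\cite{AKP}.

\begin{lemma}\label{lem:akp}
Let $A\subseteq P$ and $w\ge1$, and let $a_1,\dots,a_k\in[0,1]$ satisfy $|a_i-a_j|\ge\beta|i-j|$. Suppose that the heights of $S_i\subseteq A$ at slope $a_i$ lie in an interval of length $w$. Then $\sum_i|S_i|\le|A|+O(w^2\beta^{-1}k\log k)$.
\end{lemma}

\begin{proof}
The disks with centers in $S_i\cap S_j$ lie in a parallelogram of area $(w+4)^2/|a_i-a_j|$. Insert this bound into $\sum_i|S_i|\le|A|+\sum_{i<j}|S_i\cap S_j|$.
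\end{proof}

\begin{lemma}\label{lem:select}
There is a constant $B$ such that $m$ points in the plane can be preprocessed in $O(m\log^Bm)$ time for the following queries, each answered in $O(\sqrt m\log^Bm)$ time. Given a slope and a rank, report the height of that rank and the number of heights within distance $2$ of it.
\end{lemma}

\begin{proof}
Matou\v sek's partition tree~\cite{Mat} is built in $O(m\log m)$ time and has canonical subsets of total size $O(m\log m)$. In $\sqrt m\log^{O(1)}m$ time it represents the points in a query strip as a disjoint union of that many canonical subsets. In particular, it counts these points. For each canonical subset we compute a centerpoint in linear time~\cite{JM}. Every closed halfplane that contains the centerpoint contains at least a third of the subset.

To select, we maintain an open interval of heights that contains the answer, and decompose the corresponding strip into canonical subsets. Let $\tau$ be the median height of their centerpoints, weighted by the sizes of the subsets. At least a sixth of the points in the strip have height at most $\tau$, and at least a sixth have height at least $\tau$. Two counting queries decide whether the answer is less than, equal to, or greater than $\tau$. So $O(\log m)$ iterations suffice.
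\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Consider a state of depth $q$ whose interval $R$ has length $\delta$, and put $m=n/4^q$. Choose $k=\lceil\sqrt{m/\log m}\rceil$ slopes in the interior of $R$ with spacing $\delta/(k+1)$. For each of them, Lemma~\ref{lem:select} applied to $A$ finds $t_\lambda(a)$ and counts the points of $A$ with height within $2$ of it. This takes $O(m\log^Bm)$ time in total. By Lemma~\ref{lem:akp}, the smallest count is
\[
O\Big(\frac mk+\frac{k\log k}{\delta}\Big)=O\Big(\frac{\sqrt{m\log m}}{\delta}\Big).
\]
For $q=0$ this proves (b).

For (a), let $q$ be the least integer with $4^q\ge\log^Bn$. Apply Lemma~\ref{lem:prune} $q$ times, always keeping a longest interval. Then $\delta\ge\kappa^{-q}=\log^{-O(1)}n$, and the total time is $O(n)$. The smallest count is $\sqrt n\log^{O(1)}n$, which is at most $w_q$. By~\eqref{eq:window}, no disk with center outside $A$ is intersected.
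\end{proof}

\paragraph{The upper bound in Theorem~\ref{thm:lower}.}
For $b\le n^{2/3}$ the halving line from Theorem~\ref{thm:plane}(b) suffices. So let $b>n^{2/3}$, and assume without loss of generality that $b$ is an integer. Put $k=\lceil2n/b\rceil$ and $a_i=i/k$. Let $S_i$ consist of the points of ranks $\lambda+1,\dots,\lambda+b$ at slope $a_i$, and let $w$ be the maximum of $1$ and the numbers $t_{\lambda+b}(a_i)-t_\lambda(a_i)$. Lemma~\ref{lem:akp} gives $2n\le n+O(w^2k^2\log k)$. Hence $w=\Omega(b/\sqrt{n\log(n/b)})$, which tends to infinity.

For the maximizing slope $a_i$, the interval $(t_\lambda,t_{\lambda+b})$ has length $w$ and contains fewer than $b$ heights. So some open subinterval of length $4$ contains $O(b/w)$ heights. If $t$ is its midpoint, then $H(a_i,t)$ is an $(n/2-b)$-separator that intersects $O(\sqrt{n\log(n/b)})$ disks.

\section{A lower bound in the plane}\label{sec:lower}

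In this section $K$ is a sufficiently large even integer, $L\ge6^K$ is an integer, and $T=L/5^K$. Theorem~\ref{thm:lower} follows from this statement.

\begin{proposition}\label{prop:lower}
There is an absolute constant $C$ such that for every $n\ge CL^2/K$ there are $n$ pairwise disjoint unit disks for which every $(n/2-LT/2)$-separator intersects at least $L$ disks.
\end{proposition}

Indeed, put $X=n/(b+1)$, which is large if $c$ is small. Let $K$ be the largest even integer with $K\le\frac1{10}\log_2X$, and let $L=\lfloor\sqrt{nK/C}\rfloor$. Then $L\ge2\sqrt n\ge6^K$ and $LT/2=L^2/(2\cdot5^K)\ge n/X^{1/4}>b$. Since $L=\Omega(\sqrt{n\log X})$, the lower bound in Theorem~\ref{thm:lower} follows.

\paragraph{Overview of the construction.}
A Kakeya set of area $O(L^2/K)$ comes with a continuous family of lines, each of which runs through the set for a length of $L$. These lines are not halving. Their imbalance can be cancelled by very distant points, but the number of points needed is about the total variation of the imbalance, which is far too large.

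We therefore first reduce the variation. We arrange many copies of the construction in two distant columns, and let the line pivot alternately in the left and in the right column. The line then sweeps the same segment in the middle over and over. A small amount of mass on this segment cancels half of the variation of all copies at once. After $O(\log K)$ such steps the variation is comparable to the mass.

\paragraph{Gadgets.}
We work with measures and discretize at the end. A \emph{column measure} $\mu$ lives on finitely many vertical lines with integer abscissa, its \emph{columns}. On each column its density is a step function with bounded support and values in $[0,1]$.

A \emph{gadget of span $\delta$} consists of a column measure $\mu$ and a continuous piecewise linear function $\beta:[0,\delta]\to\R$ with $\beta(0)=\beta(\delta)=0$. It defines the lines $\ell_t(x)=tx+\beta(t)$. We require:
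\begin{equation}\label{eq:needle}
\parbox{0.85\textwidth}{For every $t\in[0,\delta]$ there are $L$ columns $x$ on which the density equals $1$ throughout $[\ell_t(x)-T,\ell_t(x)+T]$.}
\end{equation}
Let $N(t)$ be the mass below $\ell_t$. This function is continuous and piecewise linear. The \emph{mass} $M$ of the gadget is the total mass of $\mu$, its \emph{variation} $V$ is the total variation of $N$, and its \emph{width} $W$ is the number of columns.

\begin{lemma}\label{lem:base}
If $T\le\delta L/(K4^K)$, then there is a gadget of span $\delta$ with $M=O(\delta L^2/K)$, $V=O(\delta L^2K)$ and $W\le3L$.
\end{lemma}

\begin{proof}
Put $Q=2^K$. Following Keich~\cite{Keich}, for $e\in\{0,1\}^K$ let
\[
t_e=\delta\sum_{i=1}^Ke_i2^{-i},\qquad \beta_e=-\frac{2\delta L}K\sum_{i=1}^Ki\,e_i2^{-i}.
\]
The intervals $[t_e,t_e+\delta/Q]$ subdivide $[0,\delta]$. On each of them let $\beta=\beta_e$, except on a short final piece, the \emph{join}. There $\beta$ moves with slope $\pm\Lambda$ to the value for the next interval, or to $0$ after the last one. Here $\Lambda$ is a large integer. The bit $e_i$ changes $2^i$ times, so $\beta$ has total variation at most $\delta L(K+1)$.

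On each column $x\in\{1,\dots,L\}$, put density $1$ on the $T$-neighborhood of all values $tx+\beta_e$ with $t\in[t_e,t_e+\delta/Q]$. We have
\[
tx+\beta_e=\delta\sum_ie_i2^{-i}\Big(x-\frac{2Li}K\Big)+(t-t_e)x .
\]
Let $j=\lfloor Kx/(2L)\rfloor\le K/2$. The terms with $i>j$ are nonpositive, and their absolute values sum to at most $(2\delta L/K)\sum_{i>j}(i-j)2^{-i}=4\delta L2^{-j}/K$. So the support on this column is covered by $2^j$ intervals of length $4\delta L2^{-j}/K+\delta L/Q+2T$, and its mass is $O(\delta L/K)$. The column contributes to $V$ at most the variation of $\ell_t(x)$, which is at most $\delta L(K+2)$.

During a join with slope $\pm\Lambda$, consider the columns $x=\mp\Lambda+1,\dots,\mp\Lambda+L$. On these, $\ell_t(x)$ changes by at most $\delta L^2(K+1)/\Lambda$, which is at most $T$ for large $\Lambda$. Put density $1$ on the $T$-neighborhoods of these heights. Over all joins this adds mass at most $3QLT$. Since $\beta$ has at most $2Q$ linear pieces, this mass contributes at most $6Q^2LT\le6\delta L^2/K$ to $V$.
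\end{proof}

The next lemma is the key step. Per unit of span, it halves the variation, up to a term proportional to the mass.

\begin{lemma}\label{lem:halve}
Given a gadget with parameters $\delta,M,V,W$ and an integer $z\ge1$, there is a gadget of span $2z\delta$ with mass at most $2zM+V$, variation at most $zV+5zM$, and width at most $2W+1$.
\end{lemma}

\begin{proof}
Let $S$ be a large integer. In this proof $O(1)$ refers to $S\to\infty$, with $z$ and the given gadget fixed. The function $B(s)=Ss+\beta(s)$ increases strictly from $0$ to $S\delta$ on $[0,\delta]$.

Divide $[0,2z\delta]$ into $2z$ \emph{phases} $(i,\sigma)$, where $0\le i<z$ for $\sigma=1$ and $1\le i\le z$ for $\sigma=-1$. Phase $(i,\sigma)$ consists of the slopes $t=2i\delta+\sigma s$ with $0\le s\le\delta$. Define the new lines by
\[
\ell'_t(x)=tx+B(s).
\]
They depend continuously on $t$, and the first and the last line pass through the origin. For each phase, take a copy of $\mu$ under the map
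\[
(x,y)\mapsto(x',\,y+2i\delta x'),\qquad x'=\sigma(x-S).
\]
This map preserves vertical differences and takes $\ell_s$ to $\ell'_{2i\delta+\sigma s}$. So~\eqref{eq:needle} is inherited. The copy $(i,\sigma)$ lies within $O(1)$ of the point $(-\sigma S,-2i\sigma\delta S)$. Hence the copies are disjoint and use $2W$ columns, none of which is $x=0$.

Write $N=N(0)+N^+-N^-$, where $N^+$ and $N^-$ are the positive and negative variation functions of $N$. On the segment $\{0\}\times[0,S\delta]$, place the measure that has mass $N^-(s)$ below height $B(s)$. Its mass is $N^-(\delta)\le V$, and its density is $O(1/S)$, hence at most $1$. This gives the bounds on mass and width.

To bound the variation, consider phase $(i,\sigma)$. The copy $(i,\sigma)$ and the middle segment together have mass $N(s)+N^-(s)=N(0)+N^+(s)$ below $\ell'_t$. The variation of this function is
\[
N^+(\delta)=\tfrac12\big(V+N(\delta)-N(0)\big)\le\tfrac12(V+M).
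\]
On the columns near $x=-\sigma S$, the line has height $-2i\sigma\delta S+O(1)$. So it misses all other copies with sign $\sigma$. On the columns near $x=\sigma S$, it has height $2i\sigma\delta S+2sS+O(1)$, and this height increases with $s$. So it meets at most two copies with sign $-\sigma$, and it sweeps them monotonically. They contribute at most $2M$. Each of the $2z$ phases therefore has variation at most $(V+5M)/2$.
\end{proof}

\paragraph{Iterating the step.}
Put $k=\lceil2\log_2K\rceil$, $z=K^2+5k$ and $\delta=(\tan75^\circ-\tan15^\circ)/(2z)^k$. Since $1/\delta=2^{O(\log^2K)}$, Lemma~\ref{lem:base} applies. We then apply Lemma~\ref{lem:halve} $k$ times. Let $m_j$ and $v_j$ be the mass and the variation after $j$ steps, each divided by the span. For some $m=O(L^2/K)$ we have
\[
m_0\le m,\qquad v_0\le K^2m,\qquad m_{j+1}\le m_j+\frac{v_j}{2z},\qquad v_{j+1}\le\frac{v_j+5m_j}2 .
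\]
Induction gives $v_j\le(2^{-j}K^2+10)m$ and $m_j\le(1+(2K^2+10j)/(2z))m\le2m$ for $j\le k$. So the final gadget has span $\tan75^\circ-\tan15^\circ$ and
\[
M=O(L^2/K),\qquad V=O(L^2/K),\qquad W=O(K^2L).
\]

\paragraph{Proof of Proposition~\ref{prop:lower}.}
Shear the final gadget by $(x,y)\mapsto(x,y+x\tan15^\circ)$, so that the directions of its lines range from $15^\circ$ to $75^\circ$. On each column, place a point wherever the cumulative mass first reaches a positive integer. Any two points are at distance at least $1$. Enlarge the picture by the factor $2.05$, keeping all masses. The unit disks centered at the points are now disjoint.

Take three copies, rotated by $0^\circ$, $60^\circ$ and $120^\circ$. Put their origins at the vertices of a very large equilateral triangle with side directions $15^\circ$, $75^\circ$ and $135^\circ$, such that the last line of each copy is the first line of the next. We obtain a continuous family of directed lines $\ell_\theta$, $15^\circ\le\theta\le195^\circ$, in which the last line is the first one reversed. Let $f(\theta)$ be the mass to the right of $\ell_\theta$ minus the mass to its left. Then $f(195^\circ)=-f(15^\circ)$.

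In the coordinates of one copy, the other two lie far out along its first and last line. There $|x|$ exceeds the absolute values of all slopes of $\beta$, so $\ell_t(x)$ is monotone in $t$. Hence the lines of one copy sweep each point of the other two at most once, and $f$ has total variation at most $6(V+2M)=O(L^2/K)$. Moreover, a line that meets a copy other than its own is almost parallel to a side of the triangle at that copy, and thus is not parallel to its columns. So $f$ is continuous.

\emph{Cancelling the imbalance.}
Approximate $-f$ within $2$ by a step function that starts at $-f(15^\circ)$ and jumps by $\pm2$ whenever the error reaches $2$. It has $O(L^2/K)$ jumps, at distinct angles $\alpha_i\in(15^\circ,195^\circ)$ and with signs $\sigma_i$. The function $\sum_i\sigma_i\operatorname{sgn}(\theta-\alpha_i)$ has the same jumps. Like $f$, it takes opposite values at the two ends. Therefore it differs from $-f$ by $O(1)$.

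On a very large circle, add a center in direction $\alpha_i$ if $\sigma_i=1$, and in the opposite direction if $\sigma_i=-1$. It contributes $\sigma_i\operatorname{sgn}(\theta-\alpha_i)$ to the imbalance of $\ell_\theta$, unless $\theta$ is very close to $\alpha_i$. So far we have used $O(L^2/K)$ centers, which defines $C$. Add antipodal pairs on the circle in new directions, and possibly one further center, to reach exactly $n$. If the circle is large enough, all disks are disjoint, and for each $\theta$ only $O(1)$ of the distant centers are exceptional.

The discretization changes the amount on either side of $\ell_\theta$ by at most $1$ per column. Thus both open sides of every $\ell_\theta$ contain $n/2\pm O(K^2L)$ centers.

\emph{Counting intersections.}
Let $\ell$ be an $(n/2-LT/2)$-separator, and let $\ell_\theta$ be the line of our family parallel to it. We use the coordinates, before enlargement, of the copy to which $\ell_\theta$ belongs.

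Suppose that the vertical distance between the two lines exceeds $T-1$. By~\eqref{eq:needle}, at least $L(T-2)$ centers lie strictly between them. Then one closed side of $\ell$ contains at most $n/2+O(K^2L)-L(T-2)$ centers. As $T\ge(6/5)^K$, this is less than $n/2-LT/2$, a contradiction.

So on each of the $L$ columns from~\eqref{eq:needle}, the density equals $1$ within vertical distance $1$ of $\ell$. Each of these columns therefore has a center within vertical distance $1/2$ of $\ell$. After enlargement, its Euclidean distance from $\ell$ is at most $1.025\cos15^\circ<1$. Hence $\ell$ intersects at least $L$ disks. \qed

\section{Conclusions}

The number of intersections needed to halve $n$ disjoint unit balls is, in the worst case, $\Theta(\sqrt{n\log n})$ in the plane and $\Theta(n^{(d-1)/d})$ in every dimension $d\ge3$. In the plane, the logarithmic factor appears gradually as the required balance approaches one half. For $d\ge3$, the optimal bound is attained in optimal deterministic time.

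One algorithmic gap remains. In the plane we attain either linear time or the optimal number of intersections, and in each case we lose a polylogarithmic factor in the other quantity. Randomization achieves both at once~\cite{LM}. Can a halving line that intersects $O(\sqrt{n\log n})$ disks be found in deterministic linear time?

\end{document}
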